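\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\newcommand{\BI}{\mathcal{B}_I}
\newcommand{\MI}{\mathcal{M}_I}
\newcommand{\RR}{\mathbb{R}}

\title{Ice Line Histories and the Invariant Manifold\\ of the Budyko Energy Balance Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Budyko's energy balance model, coupled to a slowly moving ice line, defines a map on an infinite dimensional space. Widiasih showed by a graph transform that this map has an attracting invariant Lipschitz curve. A short, self-contained proof of that theorem is given here. The temperature profile is written as a geometric series in the past positions of the ice line, so that the only unknown is a sequence of numbers in $[0,1]$. One contraction determines this sequence. Invariance follows by placing one more term at its front, and attraction follows from the triangle inequality. The attraction estimate holds for every continuous initial profile.
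\end{abstract}

\section{Introduction}

We give a new proof of the invariant manifold theorem for the Budyko Energy Balance Model (EBM) with a dynamic ice line. The theorem is the main result of Widiasih \cite{wid}. It says that when the ice line is slow enough, the state of the model approaches an invariant curve exponentially fast. On that curve the ice line determines the entire temperature profile.

Models of this kind go back to Budyko \cite{bud} and Sellers \cite{sel}. They describe the yearly mean temperature at each latitude through absorbed sunlight, emitted radiation and heat transport. Ice absorbs less sunlight than water, so the edge of the ice cap affects the temperature. Widiasih closed this feedback loop with an equation in which the temperature moves the edge.

The proof in \cite{wid} follows Hadamard's method. The model is first extended from the unit interval to the real line, and a set of function-valued graphs is singled out by three bounds. One contraction argument supplies preimages of ice lines, which are needed to define the graph transform. The transform must then be shown to preserve the three bounds and to be a second contraction. Finally the result is restricted to the unit interval. The reduction was carried over to variants of the model by Walsh and Widiasih \cite{ww}, and Walsh \cite{walsh} used the same two contractions for a spectral truncation with diffusive transport. McGehee and Widiasih \cite{mw} obtained a simpler analysis by passing to a finite dimensional approximation of the model. For the original map, the usual theorems on smooth or Lipschitz maps do not apply directly, since the evaluation $(T,\eta)\mapsto T(\eta)$ is not locally Lipschitz in the sup norm.

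Our goal is to remove most of this machinery. The temperature equation is affine and contracting, so it can be solved explicitly once the past of the ice line is known. What remains is an equation for that past. It has the form of a shift plus a term of order $\epsilon$, and the shift is a contraction when the distant past is discounted geometrically. No space of graphs, preimage lemma or extension of the model is needed. The only theorem we quote is Banach's contraction principle.

The general idea is classical. Constructing invariant manifolds from their orbits is Perron's method \cite{perron}, and its form on exponentially weighted sequences is due to Irwin \cite{irwin}; see also Chaperon \cite{chap}. The one-step attraction estimate is standard for attracting graphs; see \cite{ns}. Cutting off the ice line at $0$ and $1$ is used in \cite{walsh,pr} to extend the forward equations. What we add is the arrangement for this model: the profile is eliminated, and the cutoff is placed in the \emph{backward} ice line equation, so that the whole construction takes place in $[0,1]^{\mathbb N}$.

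Section \ref{back} recalls the model and records the four inequalities on which the argument rests. Section \ref{pf} contains the theorem, two corollaries and their proofs. Section \ref{num} evaluates the constants for the standard parameters, and Section \ref{dir} closes with a comparison and some open points.

\section{Background}\label{back}

\subsection{Budyko's EBM and the Ice Line Equation}

Let $y\in I=[0,1]$ be the sine of the latitude, and let $\eta\in I$ be the ice line. A \emph{temperature profile} is an element $T$ of $\BI$, the space of continuous real functions on $I$ with the sup norm $\|\cdot\|$. We write $\overline T=\int_0^1T(y)\,dy$ for its mean and $\Lip(T)\in[0,\infty]$ for its Lipschitz constant. In the model of \cite{wid}, the changes over one year are
\begin{equation}\label{system}
\begin{aligned}
\Delta T(y)&=\frac1R\Big[Qs(y)\big(1-\alpha(\eta,y)\big)-\big(A+BT(y)\big)-C\big(T(y)-\overline T\big)\Big],\\
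\Delta\eta&=\epsilon\,\big(T(\eta)-T_c\big).
\end{aligned}
\end{equation}
The three terms in the bracket are absorption, emission and transport. The constant $R$ is a heat capacity, $T_c$ is the critical temperature, and $\epsilon>0$ is small. The distribution of sunlight and the albedo are
\[
s(y)=1-0.482\,\frac{3y^2-1}{2},\qquad
\alpha(\eta,y)=\frac{\alpha_1+\alpha_2}{2}+\frac{\alpha_2-\alpha_1}{2}\tanh\big(M(y-\eta)\big).
\]
Throughout we assume that
\begin{equation}\label{cond}
B>0,\qquad C>0,\qquad B+C<R.
\end{equation}
These inequalities are part of the \emph{Budyko parameters condition} of \cite{wid}. The rest of that condition is not needed.

\subsection{The Temperature Equation as an Affine Contraction}

The first line of \eqref{system} reads $T+\Delta T=PT+h(\eta)$, where
\[
PT=\Big(1-\frac{B+C}{R}\Big)T+\frac CR\,\overline T,\qquad
h(\eta)(y)=\frac{Qs(y)(1-\alpha(\eta,y))-A}{R}.
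\]
The two coefficients of the linear operator $P$ are positive, and their sum is $\lambda:=1-B/R\in(0,1)$. Since $\overline T$ is a constant with $|\overline T|\le\|T\|$,
\begin{equation}\label{P}
\|PT\|\le\lambda\|T\|,\qquad \Lip(PT)\le\lambda\Lip(T).
\end{equation}
The function $h(\eta)(y)$ is smooth on the compact square $I\times I$, and in particular bounded. If $H>0$ bounds the absolute values of its two partial derivatives, then for $\eta,\zeta\in I$,
\begin{equation}\label{h}
\|h(\eta)-h(\zeta)\|\le H|\eta-\zeta|,\qquad \Lip(h(\eta))\le H.
\end{equation}

\subsection{The Equilibrium Profiles}

If the ice line is held at $\eta$, the temperature equation $T=PT+h(\eta)$ has the unique solution
\[
T^*(\eta)=\sum_{j\ge0}P^jh(\eta).
\]
The curve $\{[T^*(\eta),\eta]:\eta\in I\}$ is called the \emph{critical set}. The equilibria of \eqref{system} are its points at which
\[
g_0(\eta):=T^*(\eta)(\eta)-T_c
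\]
vanishes. The invariant manifold will be given by the same series, with a different ice line in each term.

\section{The Main Result, its Corollaries and their Proofs}\label{pf}

\subsection{The Main Result}

The phase space is $\BI\times I$, with distances measured in the norm $\max\{\|T\|,|\eta|\}$.

\begin{definition}[The Budyko map]
The map $\widehat m:\BI\times I\to\BI\times\RR$ of system \eqref{system} is
\[
\widehat m([T,\eta])=\big[\,PT+h(\eta),\ \eta+\epsilon(T(\eta)-T_c)\,\big].
\]
It can be iterated for as long as the ice line stays in $I$.
\end{definition}

\begin{definition}[The constants]
We set
\[
\mu=\frac{1+\lambda}{2},\qquad K=\frac{H}{\mu-\lambda},\qquad
\epsilon_0=\frac{1-\lambda}{4K}=\frac{B^2}{8R^2H}.
\]
For $0<\epsilon<\epsilon_0$, both $q:=\mu+2\epsilon K$ and $\gamma:=\lambda+\epsilon K$ are less than $1$.
\end{definition}

The following is the main theorem of \cite{wid}, with explicit constants and with attraction from all initial states.

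\begin{theorem}[Main result]\label{main}
Assume \eqref{cond} and let $0<\epsilon<\epsilon_0$. There is a $K$-Lipschitz map $\phi^*:\RR\to\BI$ whose graph over $I$,
\[
\MI=\{[\phi^*(\eta),\eta]:\eta\in I\}\subset\BI\times I,
\]
is a one dimensional Lipschitz manifold with boundary with the following properties.
\begin{enumerate}
\item \textbf{Attractivity.} Let $[T_0,\eta_0]\in\BI\times I$ be arbitrary. Whenever $[T_k,\eta_k]=\widehat m^k([T_0,\eta_0])$ is defined,
\begin{equation}\label{attr}
\|T_k-\phi^*(\eta_k)\|\le\gamma^k\,\|T_0-\phi^*(\eta_0)\|.
\end{equation}
In particular, while the orbit remains in $\BI\times I$,
\begin{equation}\label{dist}
\dist([T_k,\eta_k],\MI)\le(1+K)\,\gamma^k\dist([T_0,\eta_0],\MI).
\end{equation}
\item \textbf{Invariant alternatives.} For every $\eta\in I$,
\begin{equation}\label{inv}
\widehat m([\phi^*(\eta),\eta])=[\phi^*(\xi),\xi],\qquad\text{where }\ \xi=\eta+\epsilon\big(\phi^*(\eta)(\eta)-T_c\big).
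\end{equation}
Thus either (a) $\xi\in I$ and the image lies on $\MI$, or (b) the image has its profile in $\BI$ and its ice line $\xi$ outside $I$.
\end{enumerate}
\end{theorem}

Under the same hypotheses, two corollaries relate the manifold to the equilibrium profiles.

\begin{corollary}\label{close}
The manifold $\MI$ is $O(\epsilon)$-close to the critical set. More precisely, for $\eta\in I$,
\[
\|\phi^*(\eta)-T^*(\eta)\|\le\frac{\epsilon}{3\epsilon_0}\,|g_0(\eta)|.
\]
Moreover, the displacement $\xi-\eta$ in \eqref{inv} is positive, zero or negative exactly when $g_0(\eta)$ is.
\end{corollary}

\begin{corollary}\label{stab}
Let $\eta_*\in(0,1)$ be an isolated zero of $g_0$. The equilibrium $[T^*(\eta_*),\eta_*]$ is asymptotically stable in $\BI\times I$ if $g_0$ passes from positive to negative at $\eta_*$. It is unstable if $g_0$ passes from negative to positive.
\end{corollary}

\subsection{Proof of the Main Result}\label{proof}

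\begin{definition}[Histories]
A \emph{history} is a sequence $x=(x_1,x_2,\dots)$ in $I$, where $x_n$ stands for the ice line $n$ years ago. The set $\Omega$ of histories is a complete metric space under
\[
d(x,z)=\sup_{n\ge1}\mu^n|x_n-z_n|.
\]
For $n\ge0$, the profile produced by $x$ as of $n$ years ago is
\[
\Theta_n(x)=\sum_{j\ge0}P^jh(x_{n+1+j})\in\BI .
\]
\end{definition}

The series converges because $\|P\|\le\lambda<1$ and $h$ is bounded. Applying \eqref{P} and \eqref{h} term by term gives
\begin{align}
\|\Theta_n(x)-\Theta_n(z)\|&\le\sum_{j\ge0}\lambda^jH\mu^{-(n+1+j)}\,d(x,z)=K\mu^{-n}d(x,z),\label{theta1}\\
\Lip(\Theta_n(x))&\le\sum_{j\ge0}\lambda^jH\le K.\label{theta2}
\end{align}

Along a history, the ice line equation reads $x_{n-1}=x_n+\epsilon(\Theta_n(x)(x_n)-T_c)$. We move the small term to the other side and cut off with the $1$-Lipschitz map $\pi(t)=\min\{1,\max\{0,t\}\}$. For each $\eta\in\RR$ this defines a map $S_\eta:\Omega\to\Omega$,
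\begin{equation}\label{S}
(S_\eta x)_n=\pi\Big(x_{n-1}-\epsilon\big(\Theta_n(x)(x_n)-T_c\big)\Big),\qquad n\ge1,\quad\text{with }x_0:=\eta .
\end{equation}

\begin{lemma}[Ice line history]\label{hist}
Each $S_\eta$ has a unique fixed point $x^\eta\in\Omega$, and $d(x^\eta,x^\zeta)\le|\eta-\zeta|$ for all $\eta,\zeta\in\RR$.
\end{lemma}

\begin{proof}
Let $x,z\in\Omega$, and put $x_0=\eta$ and $z_0=\zeta$. By \eqref{theta1} and \eqref{theta2}, for $n\ge1$,
\[
|\Theta_n(x)(x_n)-\Theta_n(z)(z_n)|\le\|\Theta_n(x)-\Theta_n(z)\|+K|x_n-z_n|\le2K\mu^{-n}d(x,z).
\]
Hence $\mu^n|(S_\eta x)_n-(S_\zeta z)_n|\le\mu\cdot\mu^{n-1}|x_{n-1}-z_{n-1}|+2\epsilon K\,d(x,z)$, and so
\[
d(S_\eta x,S_\zeta z)\le q\max\{|\eta-\zeta|,\ d(x,z)\}.
\]
Taking $\zeta=\eta$ shows that $S_\eta$ is a contraction, which gives $x^\eta$. Taking $x=x^\eta$ and $z=x^\zeta$ gives the stated bound, since $q<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
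Define
\[
\phi^*(\eta)=\Theta_0(x^\eta),\qquad\eta\in\RR.
\]
By \eqref{theta1} and Lemma \ref{hist}, $\phi^*$ is $K$-Lipschitz. Thus $\eta\mapsto[\phi^*(\eta),\eta]$ is a bi-Lipschitz parametrization of $\MI$ by $I$.

\emph{Invariance.} Let $\eta\in I$, let $\xi$ be as in \eqref{inv}, and write $x=x^\eta$. Consider the history $z=(\eta,x_1,x_2,\dots)$. It satisfies $\Theta_{n+1}(z)=\Theta_n(x)$ for all $n\ge0$. Therefore
\begin{align*}
(S_\xi z)_1&=\pi\big(\xi-\epsilon(\phi^*(\eta)(\eta)-T_c)\big)=\pi(\eta)=z_1,\\
(S_\xi z)_{n+1}&=(S_\eta x)_n=x_n=z_{n+1}\qquad(n\ge1).
\end{align*}
By uniqueness, $z=x^\xi$. Splitting off the first term of the series, we get $\phi^*(\xi)=\Theta_0(z)=h(\eta)+P\phi^*(\eta)$, which is \eqref{inv}.

\emph{Attraction.} Let $[T,\eta]\in\BI\times I$, and put $[T',\eta']=\widehat m([T,\eta])$ and $w=T-\phi^*(\eta)$. Subtracting \eqref{inv} gives $T'-\phi^*(\xi)=Pw$ and $\eta'-\xi=\epsilon w(\eta)$. Hence
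\[
\|T'-\phi^*(\eta')\|\le\|Pw\|+K|\xi-\eta'|\le(\lambda+\epsilon K)\|w\|=\gamma\|w\|,
\]
and \eqref{attr} follows by induction. Finally, $\|w\|\le\|T-\phi^*(\zeta)\|+K|\zeta-\eta|$ for every $\zeta\in I$, so
\[
\dist([T,\eta],\MI)\le\|w\|\le(1+K)\dist([T,\eta],\MI).
\]
This turns \eqref{attr} into \eqref{dist}.
\end{proof}

\begin{remark}[The extended map]\label{ext}
As an intermediate step, \cite{wid} treats an extended map $m$, in which $y$ and $\eta$ range over $\RR$, profiles are bounded and continuous, $s(y)$ is replaced by $s(\pi(y))$, and $\overline T$ is still the mean over $I$. We did not need $m$, but the same proof covers it.

Indeed, \eqref{P} is unchanged, and $h$ is bounded and satisfies \eqref{h} on $\RR$ for some $H$. Let $\Omega$ be the Banach space of real sequences with $\sup_n\mu^n|x_n|<\infty$, and delete $\pi$ from \eqref{S}. The profiles $\Theta_n(x)$ are uniformly bounded, so $S_\eta$ maps $\Omega$ to itself. The argument above now gives a bounded $K$-Lipschitz graph $\Phi^*$ that satisfies \eqref{inv} for all real $\eta$, and \eqref{attr} for all initial states and all $k$.

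Moreover, $m$ maps this graph \emph{onto} itself. If $x=x^\eta$, then $(x_2,x_3,\dots)$ is fixed by $S_{x_1}$, so $\Theta_1(x)=\Phi^*(x_1)$. The first coordinate of $S_\eta x=x$ then reads $\eta=x_1+\epsilon(\Phi^*(x_1)(x_1)-T_c)$, and hence $m([\Phi^*(x_1),x_1])=[\Phi^*(\eta),\eta]$.
\end{remark}

\subsection{Proofs of the Corollaries}

For $\eta\in I$ write $g(\eta)=\phi^*(\eta)(\eta)-T_c$. On $\MI$ the ice line moves by the map $u(\eta)=\eta+\epsilon g(\eta)$.

\begin{proof}[Proof of Corollary \ref{close}]
Let $D=\phi^*(\eta)-T^*(\eta)$. By \eqref{inv}, $\phi^*(\xi)-T^*(\eta)=PD$, so $D=PD+\phi^*(\eta)-\phi^*(\xi)$. It follows that $(1-\lambda)\|D\|\le K|\xi-\eta|=\epsilon K|g(\eta)|$. Hence
\[
|g(\eta)-g_0(\eta)|\le\|D\|\le\frac{\epsilon}{4\epsilon_0}|g(\eta)|\le\frac14|g(\eta)|.
\]
So $g(\eta)$ and $g_0(\eta)$ vanish together, have the same sign otherwise, and satisfy $|g(\eta)|\le\frac43|g_0(\eta)|$. Both claims follow.
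\end{proof}

\begin{proof}[Proof of Corollary \ref{stab}]
By Corollary \ref{close}, $\phi^*(\eta_*)=T^*(\eta_*)$ and $u(\eta)-\eta$ has the sign of $g_0(\eta)$. By \eqref{theta2} and the Lipschitz bound on $\phi^*$, the function $g$ is $2K$-Lipschitz. As $2\epsilon K<1$, the map $u$ is continuous and strictly increasing. Let $J=[\eta_*-\delta,\eta_*+\delta]\subset(0,1)$ contain no other zero of $g_0$.

Suppose $g_0$ passes from negative to positive. Along an orbit on $\MI$ with $\eta_0\in(\eta_*,\eta_*+\delta]$, the ice line increases while it is in $J$. It must leave $J$, for otherwise it would converge to a second fixed point of $u$ in $J$. This proves instability.

Suppose $g_0$ passes from positive to negative. Then $u(J)$ is a compact subset of the interior of $J$. For any orbit, put $e=\|T_0-\phi^*(\eta_0)\|$. By \eqref{attr},
\[
|\eta_{k+1}-u(\eta_k)|\le\epsilon\gamma^ke,\qquad \|T_k-T^*(\eta_*)\|\le\gamma^ke+K|\eta_k-\eta_*|.
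\]
If $\eta_0\in J$ and $e$ is small enough, then $\eta_k\in J$ for all $k$ by induction. Since $\delta$ can be arbitrarily small, the equilibrium is stable. Since $u$ is continuous and increasing, the first inequality also shows that $\limsup\eta_k$ and $\liminf\eta_k$ are fixed by $u$. Both therefore equal $\eta_*$, and the second inequality gives $T_k\to T^*(\eta_*)$.
\end{proof}

\section{Parameter Values and the Phase Line}\label{num}

\subsection{Parameter Values}

The values used in \cite{wid} are
\[
\begin{array}{ccccccccc}
Q&A&B&C&R&\alpha_1&\alpha_2&M&T_c\\ \hline
343&202&1.9&3.04&12.6&0.32&0.62&25&-10
\end{array}
\]
Here $0<s\le1.241$, $|s'|\le1.446$ and $0<1-\alpha\le0.68$, and both partial derivatives of $\alpha$ are at most $3.75$ in absolute value. Since
\[
\frac{343}{12.6}\,(1.446\cdot0.68+1.241\cdot3.75)<154,
\]
we may take $H=154$. Then $\epsilon_0>1.8\times10^{-5}$ and $\gamma<0.89$. This range contains $\epsilon=10^{-5}$, the physical order of magnitude quoted in \cite{wid}. We have not optimized $\epsilon_0$. In particular, we make no claim about the numerical threshold that appears inside the proof in \cite{wid}, or about the value $10^{-2}$ used there for animations.

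\subsection{The Phase Line}

The numerical plot in \cite{wid} shows that, for these parameters, $g_0$ is negative, then positive, then negative on $I$. Taking that sign pattern as given, Corollary \ref{stab} shows that the first zero (the big ice cap) is unstable and that the second (the small ice cap) is asymptotically stable. By Corollary \ref{close}, an ice line on $\MI$ near either end of $I$ moves toward the equator, that is, away from the ice free state and toward the snowball state. These are the stability conclusions drawn in \cite{wid}.

\section{Concluding Discussion}\label{dir}

\subsection{Conclusion}

The theorem has been reduced to two geometric series and one contraction on sequences in $[0,1]$. Three things account for the saving over the graph transform. First, every history produces Lipschitz profiles by \eqref{theta2}, and $S_\eta$ preserves $\Omega$ by construction, so there is no invariant class of graphs to find and verify. Second, the fixed point supplies all earlier ice lines at once, so no map has to be inverted beforehand. Third, the cutoff $\pi$ acts trivially on the one new coordinate that appears in the invariance step, so the endpoints need no separate treatment.

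The conclusion is also somewhat stronger. In \cite{wid}, attraction is obtained for initial profiles whose sup norm and Lipschitz constant lie below a fixed bound. Our attraction step compares two states with the \emph{same} ice line, and so it needs no such bounds.

\subsection{Future Directions}

The proof uses only \eqref{P} and \eqref{h}. It therefore applies unchanged to any Lipschitz distribution of sunlight and any albedo that is Lipschitz in both variables. It does not reach the step function albedo, because $\epsilon_0$ decays like $1/M$ as $M\to\infty$. Nor does it describe the dynamics obtained by holding the ice line at the equator or the pole once it arrives there. It would be interesting to know whether histories simplify these two nonsmooth problems as well.

\end{document}
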